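\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\wt}{\mathrm{wt}}

\title{Tight Approximation Bounds for\\ Reforming an Envy-Free Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An envy-free matching is reformed by letting one agent at a time trade her item for a better unassigned one without creating envy, until no such trade is left. Ito et al.\ proved that minimizing the number of trades is NP-hard for preference lists of length four, and that in general it is hard to approximate within a logarithmic factor. We determine the approximability of this problem. For $n$ agents, $m$ items, and lists of length at most $d\ge3$, we give a polynomial-time algorithm with ratio $\min\{n,\sqrt m,(d-1)/2\}$. We prove that, for every $\varepsilon>0$, it is NP-hard to achieve the ratio $n^{1-\varepsilon}$, the ratio $m^{1/2-\varepsilon}$, or, for any fixed $d\ge4$, the ratio $(d-1)/2-\varepsilon$. This holds even if no item is on more than three lists. The main step is to show that the minimum weight of a satisfying assignment of a monotone circuit of size $s$ is NP-hard to approximate within $s^{1-\varepsilon}$. We also prove that minimizing the number of trades is W[1]-hard when parameterized by $n$.
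\end{abstract}

\section{Introduction}

In the \emph{house allocation problem}, every agent ranks the items that she finds acceptable and receives one of them. A matching is \emph{envy-free} if nobody would rather have the item of somebody else. An envy-free matching may still leave good items unused, for instance because they became available after the matching was chosen.

Ito, Iwamasa, Kakimura, Kamiyama, Kobayashi, Nozaki, Okamoto, and Ozeki~\cite{Ito22} proposed to improve such a matching gradually. In each step, one agent gives up her item for an unassigned item that she likes better, and the matching has to stay envy-free. A sequence of steps that cannot be extended is a \emph{reformist sequence}. They proved that all reformist sequences from a given matching end in the same matching, although their lengths can be very different. The \emph{shortest reformist sequence problem} asks for one of minimum length.

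Their paper locates the boundary of exact solvability. The problem is NP-hard when the lists have length at most four and every item is on at most three lists, and it is polynomially solvable if either bound is lowered by one. Much less was known about approximation. They ruled out the ratio $c\ln n$ for some constant $c>0$, where $n$ is the number of agents, and we know of no later improvement. They left open the design of approximation algorithms, as well as fixed-parameter tractability with respect to $n$.

We answer both questions. Let $m$ be the number of items and $d$ an upper bound on the length of the lists. Our main result (Theorem~\ref{thm:hard}) is that, for every $\varepsilon>0$, it is NP-hard to approximate the problem within any of the factors
\[
n^{1-\varepsilon},\qquad m^{1/2-\varepsilon},\qquad \frac{d-1}{2}-\varepsilon\quad(\text{for each fixed } d\ge4),
\]
even when every item is on at most three lists. All three bounds are tight, since one polynomial-time algorithm attains the ratio $\min\{n,\sqrt m,(d-1)/2\}$ (Theorem~\ref{thm:alg}). In particular, on the class of instances in the NP-completeness theorem of~\cite{Ito22}, the approximation threshold is exactly $3/2$.

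The lower bounds come from the \emph{minimum monotone satisfying assignment} problem (MMSA), which asks for the fewest true inputs that satisfy a monotone circuit. The known NP-hardness factors for MMSA are subpolynomial, and hence too weak for our purpose. We therefore begin by proving that MMSA is NP-hard to approximate within $s^{1-\varepsilon}$ on circuits of size $s$ (Theorem~\ref{thm:circuit}). The proof uses an explicit extractor and hashing, and does not need the PCP theorem.

Finally, we show that the shortest reformist sequence problem is W[1]-hard with parameter $n$ (Theorem~\ref{thm:w1}).

\paragraph{Related Work}

The existence of envy-free house allocations was studied by Gan, Suksompong, and Voudouris~\cite{GSV19}; see~\cite{Ito22} for further background and for the connection with combinatorial reconfiguration. Our reductions adapt three devices from~\cite{Ito22}: agents who must advance in turns, a cycle of agents that can be broken in several places, and a shortcut that opens once a test has been passed.

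MMSA was introduced by Alekhnovich, Buss, Moran, and Pitassi~\cite{ABMP01}, who amplified its hardness by self-composition, as we also do. Dinur and Safra~\cite{DS04} proved NP-hardness for the factor $2^{\log^{1-o(1)}s}$, and the PCP of Dinur, Harsha, and Kindler~\cite{DHK15} gives $s^{1/(\log\log s)^{O(1)}}$ (see~\cite{H22}). Charikar, Naamad, and Wirth~\cite{CNW16} obtained the factor $s^{1/3-\varepsilon}$ under an average-case conjecture on planted dense subgraphs. Chlamt\'a\v{c}, Makarychev, and Vakilian~\cite{CMV23} gave algorithms for bounded depth, with exponents that tend to one as the depth grows. A recent account is given by Guruswami, Lin, Ren, and Zheng~\cite{GLRZ26}. To our knowledge, no polynomial factor was known to be NP-hard.

Our proof for MMSA builds on two earlier ideas. Umans~\cite{U99} encoded a witness by its neighborhood in a disperser. This gave polynomial hardness for a variant in which the circuit computes a monotone function but may contain negations. Marx~\cite{M13} created gaps for parameterized MMSA by taking a conjunction over a perfect hash family; see also~\cite{GLRZ26}, and~\cite{LZ26} for a combination with list-recoverable codes. The new ingredient here is a monotone circuit that recovers the encoded witnesses one bit at a time and keeps them apart in a hash table.

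\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$. An instance has a set $N$ of $n$ agents and a set $M$ of $m$ items. Agent $i$ has a strict order $\succ_i$ on a set $M_i\subseteq M$ of $m_i$ acceptable items. We call this her \emph{list} and write it from best to worst. A \emph{matching} is an injection $\nu\colon N\to M$ with $\nu(i)\in M_i$ for all $i$. It is \emph{envy-free} if $\nu(j)\succ_i\nu(i)$ holds for no agents $i,j$. We write $\nu\succeq\nu'$ if $\nu(i)\succeq_i\nu'(i)$ for all $i$.

The \emph{move} $(i,x)$ replaces the item of $i$ by $x$. It is \emph{legal} at an envy-free matching $\nu$ if $x\succ_i\nu(i)$ and the result is an envy-free matching. The instance includes an initial envy-free matching $\mu$. A \emph{reformist sequence} is a sequence of legal moves that starts at $\mu$ and ends where no move is legal. The minimum length of such a sequence is denoted by $\OPT$.

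\begin{theorem}[{\cite[Theorem~1]{Ito22}}]\label{thm:unique}
All reformist sequences of an instance end in the same matching.
\end{theorem}

We denote this matching by $\sigma$. Every sequence of legal moves from $\mu$ extends to a reformist sequence, so $\sigma\succeq\nu$ for every reachable matching $\nu$.

An agent has \emph{passed} an item $x$ on her list if she holds an item strictly better than $x$. We use the following observations throughout.

\begin{lemma}\label{lem:basic}
Let $\nu$ and $\nu'$ be envy-free matchings.
\begin{enumerate}
\item[(a)] If $x\succ_i\nu(i)$, then $(i,x)$ is legal at $\nu$ if and only if every other agent who lists $x$ has passed it.
\item[(b)] If $\nu\succeq\nu'$ and $(i,x)$ is legal at $\nu'$, then $\nu(i)\succeq_i x$ or $(i,x)$ is legal at $\nu$.
\item[(c)] In a sequence of legal moves, no item is taken twice.
\end{enumerate}
\end{lemma}
\begin{proof}
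Another agent who lists $x$ and has not passed it either holds $x$ or would envy its holder. Nothing else can prevent the move, because $i$ improves. This proves (a). Statements (b) and (c) follow from (a), since a passed item remains passed when agents improve.
\end{proof}

One may also require, as in the introduction of~\cite{Ito22}, that a moving agent take her best legal item. By Lemma~\ref{lem:basic}(b), any reformist sequence can be put in this form without becoming longer. Our results therefore hold under either convention.

In all instances that we construct, each agent $u$ has two items $r_u$ and $s_u$ of her own. Her list begins with $r_u$ and ends with $s_u$, no other list contains $s_u$, and $\mu(u)=s_u$. Thus $\mu$ is envy-free. Since $u$ cannot pass $r_u$, \emph{no other agent can ever take $r_u$}. We say that $u$ \emph{finishes} when she takes $r_u$, and we call her other moves \emph{extra}. If some sequence lets everybody finish, then by Theorem~\ref{thm:unique} the length of every reformist sequence is $n$ plus its number of extra moves.

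\paragraph{Example}
Let three agents have the lists
\[
\succ_1\colon r_1,c_3,c_4,c_1,c_2,s_1;\qquad
\succ_2\colon r_2,c_4,c_2,c_3,s_2;\qquad
\succ_3\colon r_3,r_1,r_2,s_3.
\]
Until agent $3$ finishes, the other two can only make the moves $(1,c_1)$, $(2,c_2)$, $(1,c_3)$, $(2,c_4)$, in this order. Making all of them leads to a reformist sequence of length seven. If agent $3$ moves first, three moves suffice.

\section{Monotone Circuits}

A \emph{monotone circuit} $C$ consists of input nodes and of AND and OR gates of fan-in two, and has one output. It has no negations and no constants. Its size $|C|$ is its number of nodes. We identify an assignment with its set of true inputs, and let $\wt(C)$ be the minimum size of an accepted set. Every node is false under the empty set and true under the set of all inputs.

We need the extractors of Guruswami, Umans, and Vadhan. The next statement is their theorem for min-entropy $2\log_2U$, output length $\log_2U$, and error $1/b$.

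\begin{theorem}[{\cite[Theorem~1.5]{GUV09}}]\label{thm:guv}
There is an absolute constant $c_0$ with the following property. For all sufficiently large $b$ and every power of two $U\ge2$ with $U^2\le2^b$, there are $D\le b^{c_0}$ and a map $\Gamma\colon\{0,1\}^b\times[D]\to[U]$, uniformly computable in time polynomial in $b$, such that the following holds. If $X\subseteq\{0,1\}^b$ has at least $U^2$ elements and $(w,y)$ is uniform on $X\times[D]$, then $\Gamma(w,y)$ is within total variation distance $1/b$ of the uniform distribution on $[U]$.
\end{theorem}

\begin{theorem}\label{thm:circuit}
For every $\delta\in(0,1)$, a 3-CNF formula $\varphi$ can be transformed in polynomial time into a monotone circuit $C$ with $K$ inputs, where $K$ is at least the number of variables of $\varphi$, such that $|C|\le K^{1+\delta}$ and
\begin{itemize}
\item if $\varphi$ is satisfiable, then $\wt(C)\le K^{\delta}$;
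\item if $\varphi$ is unsatisfiable, then $\wt(C)\ge(1-\delta)K$.
\end{itemize}
In particular, for every $\varepsilon>0$ it is NP-hard to approximate $\wt(C)$ within $|C|^{1-\varepsilon}$.
\end{theorem}
\begin{proof}
By adding unused variables, we may assume that $\varphi$ has $b$ variables and between $1$ and $b$ clauses, where $b$ is a power of two that is large in terms of $\delta$. Fix an integer $c\ge(c_0+1)/\delta$, put $U=b^c$, and take $\Gamma$ from Theorem~\ref{thm:guv}. Then $bD\le U^\delta$. Write $\Gamma(w)=\{\Gamma(w,y)\mid y\in[D]\}$.

We first build a polynomial-size circuit $B$ with inputs $x_1,\dots,x_U$. Let $S\subseteq[U]$ be its set of true inputs, and let $w\oplus e_j$ denote the string $w$ with its $j$th bit flipped. The circuit will try to list the sets
\[
A_0(S)=\{0^b\},\qquad
A_j(S)=A_{j-1}(S)\cup\{w\oplus e_j\mid w\in A_{j-1}(S),\ \Gamma(w\oplus e_j)\subseteq S\}
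\]
for $j\in[b]$. Every string in $A_j(S)$ is zero after position $j$.

\begin{claim}\label{clm:sets}
Every $w\in\{0,1\}^b$ belongs to $A_b(S)$ for some nonempty $S$ with $|S|\le bD$. On the other hand, if $|S|<(1-1/b)U$, then $|A_b(S)|\le U^2$.
\end{claim}
\begin{proof}
Let $w^{(j)}=w_1\cdots w_j0^{b-j}$ and $S=\bigcup_{j\in[b]}\Gamma(w^{(j)})$. Then $w^{(j)}\in A_j(S)$ by induction on $j$, which gives the first statement.

For the second, let $X=\{w\mid\Gamma(w)\subseteq S\}$. The map $\Gamma$ sends all of $X\times[D]$ into $S$, while $S$ has uniform measure less than $1-1/b$. Hence $|X|<U^2$ by Theorem~\ref{thm:guv}. Finally, $A_b(S)\subseteq X\cup\{0^b\}$.
\end{proof}

A \emph{register} is a tuple of $2b$ wires. Registers are compared, and combined by $\vee$, coordinatewise. A string $w$ is stored as $\widehat w=(w_1,1-w_1,\dots,w_b,1-w_b)$, and the zero vector $\mathbf0$ stands for an empty register. By De Morgan's laws, a Boolean circuit for a function $f$ on $\{0,1\}^b$ yields a monotone circuit $f^+$ of proportional size with $f^+(\widehat w)=f(w)$. For $\varphi^+$ we simply replace each literal of $\varphi$ by its wire, so that also $\varphi^+(\mathbf0)=0$. For now we allow constants in our circuits.

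For $y\in[D]$ and $u\in[U]$, let $f_{y,u}(w)$ be $1$ if $\Gamma(w,y)=u$ and $0$ otherwise. For $j\in[b]$, define a monotone map $F_j$ from registers to registers as follows. Given $R$, swap the two wires of position $j$ to obtain $R'$, and then take the AND of each wire of $R'$ with
\[
\bigwedge_{y\in[D]}\ \bigvee_{u\in[U]}\bigl(x_u\wedge f_{y,u}^+(R')\bigr).
\]
By construction,
\begin{equation}\label{eq:F}
F_j(\mathbf0)=\mathbf0,\qquad
F_j(\widehat w)=
\begin{cases}
\widehat{w\oplus e_j}&\text{if }\Gamma(w\oplus e_j)\subseteq S,\\
\mathbf0&\text{otherwise.}
\end{cases}
\end{equation}

Choose a prime $q$ with $bU^4<q\le2bU^4$. For $\alpha\in\mathbb F_q$, let $h_\alpha(w)=\sum_{j\in[b]}w_j\alpha^j\in\mathbb F_q$. For all $\alpha,v\in\mathbb F_q$ and $0\le j\le b$, the circuit has a register $T_j^\alpha[v]$. We set $T_0^\alpha[0]=\widehat{0^b}$ and $T_0^\alpha[v]=\mathbf0$ for $v\ne0$, and
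\[
T_j^\alpha[v]=T_{j-1}^\alpha[v]\vee F_j\bigl(T_{j-1}^\alpha[v-\alpha^j]\bigr)\qquad(j\in[b]).
\]
The output is
\[
B=\bigwedge_{\alpha\in\mathbb F_q}\ \bigvee_{v\in\mathbb F_q}\varphi^+\bigl(T_b^\alpha[v]\bigr).
\]
This circuit can be constructed in time polynomial in $b$. The next claim says that a table without collisions is exact, and that collisions can only turn additional wires on.

\begin{claim}\label{clm:table}
Let $E_j^\alpha[v]=\bigvee\{\widehat w\mid w\in A_j(S),\ h_\alpha(w)=v\}$, where the empty disjunction is $\mathbf0$. Then $T_j^\alpha[v]\ge E_j^\alpha[v]$ for all $\alpha,j,v$. If $h_\alpha$ is injective on $A_b(S)$, then equality holds for all $j,v$.
\end{claim}
\begin{proof}
We use induction on $j$; the case $j=0$ is the definition. Every $w\in A_{j-1}(S)$ has $w_j=0$, and so $h_\alpha(w\oplus e_j)=h_\alpha(w)+\alpha^j$. Let $Y$ be the set of $w\in A_{j-1}(S)$ with $h_\alpha(w)=v-\alpha^j$. By~\eqref{eq:F},
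\[
E_j^\alpha[v]=E_{j-1}^\alpha[v]\vee\bigvee_{w\in Y}F_j(\widehat w).
\]
By induction, $T_{j-1}^\alpha[v]\ge E_{j-1}^\alpha[v]$ and $T_{j-1}^\alpha[v-\alpha^j]\ge\widehat w$ for each $w\in Y$. As $F_j$ is monotone, the inequality follows.

Suppose that $h_\alpha$ is injective on $A_b(S)$. By induction, either $Y=\{w\}$ and $T_{j-1}^\alpha[v-\alpha^j]=\widehat w$, or $Y=\emptyset$ and $T_{j-1}^\alpha[v-\alpha^j]=\mathbf0$. Moreover, $T_{j-1}^\alpha[v]=E_{j-1}^\alpha[v]$. Since $F_j(\mathbf0)=\mathbf0$, both cases give equality.
\end{proof}

Suppose that $w$ satisfies $\varphi$. By Claim~\ref{clm:sets}, there is a nonempty $S$ with $|S|\le U^\delta$ and $w\in A_b(S)$. Claim~\ref{clm:table} gives $T_b^\alpha[h_\alpha(w)]\ge\widehat w$ for every $\alpha$. Hence $B$ accepts $S$.

Suppose next that $\varphi$ is unsatisfiable and $|S|<(1-1/b)U$. For $w\ne w'$, the difference $h_\alpha(w)-h_\alpha(w')$ is a nonzero polynomial in $\alpha$ of degree at most $b$. Since $|A_b(S)|\le U^2$ and $q>bU^4$, some $h_\alpha$ is injective on $A_b(S)$. For this $\alpha$, every $T_b^\alpha[v]$ is $\mathbf0$ or of the form $\widehat w$, and $\varphi^+$ vanishes on it. Hence $B$ rejects $S$.

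To remove the constants, replace $1$ by the OR of all inputs and $0$ by the AND of all inputs. This can affect only the set $\emptyset$, which is now rejected, and the set $[U]$, which is now accepted. Thus $\wt(B)\le U^\delta$ if $\varphi$ is satisfiable, and $\wt(B)\ge(1-1/b)U$ otherwise. Also $|B|\le U^{c_1}$ for a constant $c_1$ that depends only on $\delta$.

It remains to make the size nearly linear in the number of inputs. Let $B_1=B$, and obtain $B_{t+1}$ from $B$ by replacing each input with a separate copy of $B_t$. Then $B_t$ has $U^t$ inputs, and
\[
|B_t|\le|B|\,(1+U+\dots+U^{t-1})\le U^{t+c_1}.
\]
A set satisfies $B_{t+1}$ exactly when the copies that it satisfies form a set accepted by $B$. The copies have disjoint inputs, so $\wt(B_t)=\wt(B)^t$. Take $t=\lceil c_1/\delta\rceil$, $C=B_t$, and $K=U^t$. Since $(1-1/b)^t\ge1-\delta$ for large $b$, the circuit $C$ has all the required properties.
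\end{proof}

\section{Shortest Reformist Sequence: Inapproximability}

We now simulate a monotone circuit by agents. Making an input true will cost many extra moves. Once the output is true, the agents attached to the inputs can finish directly.

\begin{theorem}\label{thm:hard}
Let $\varepsilon>0$. Even on instances in which every item is on at most three lists, it is NP-hard to approximate the shortest reformist sequence problem
\begin{enumerate}
\item[(a)] within $n^{1-\varepsilon}$;
\item[(b)] within $m^{1/2-\varepsilon}$;
\item[(c)] within $(d-1)/2-\varepsilon$ when all lists have length at most $d$, for every fixed $d\ge4$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $C$ be a monotone circuit with $K$ inputs, and let $d\ge4$ and $\ell\ge2$ be integers. Put $k=\lfloor d/2\rfloor-1\ge1$ and $W=K\ell$.

We first insert \emph{copy gates}, which have one predecessor and repeat its value. At the cost of a constant factor in size, we may then assume the following. Each AND or OR gate has two distinct predecessors. Each node has at most two successors, and each predecessor of an OR gate has exactly one. The output $z$ is a gate without successors. Let $\omega$ be the number of OR gates. The instance has three parts.

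\smallskip\noindent\emph{The circuit.}
Every node is an agent. For an arc from a node $g$ to a gate $h$, let $p_{gh}$ be a new item if $h$ is an OR gate, and let $p_{gh}=r_h$ otherwise. The list of $g$ consists of $r_g$, then the items $p_{gh}$ for her successors $h$, and then $s_g$. For each OR gate $h$ with predecessors $g,g'$, we add three agents:
\begin{align*}
\succ_{h^1}&\colon r_{h^1},\ p_{gh},\ r_{h^2},\ s_{h^1};\\
\succ_{h^2}&\colon r_{h^2},\ p_{g'h},\ r_{h^3},\ s_{h^2};\\
\succ_{h^3}&\colon r_{h^3},\ r_{h^1},\ r_h,\ s_{h^3}.
\end{align*}

\smallskip\noindent\emph{The workers.}
Each input $g$ has $\ell$ \emph{workers} $g^1,\dots,g^\ell$ and its own new items $c_1,\dots,c_{k\ell}$. Put $c_{k\ell+1}=r_g$. For $i\in[\ell]$, let
\[
\succ_{g^i}\colon r_{g^i},\quad c_{i+(k-1)\ell},\ c_{i+(k-1)\ell+1},\quad\dots,\quad c_{i+\ell},\ c_{i+\ell+1},\quad c_i,\ c_{i+1},\quad s_{g^i}.
\]
This list has length $2k+2$. For $t\in[k\ell]$, the \emph{owner} of $c_t$ is the worker $g^i$ with $i\equiv t\pmod\ell$. There are $W$ workers in total.

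\smallskip\noindent\emph{The shortcut.}
We define a line of agents $a_1,a_2,\dots$ according to the parity of $d$.
\begin{itemize}
\item If $d$ is odd, the line consists of the $W$ workers in any order.
\item If $d$ is even, divide the workers into $\lceil W/(d-3)\rceil$ groups of size at most $d-3$. For the $j$th group, create an agent $a_j$ whose list consists of $r_{a_j}$, the items $r_u$ for the workers $u$ in the group, and $s_{a_j}$.
\end{itemize}
In both cases, insert $r_{a_1}$ directly after $r_z$ in the list of $z$. For each $a_j$ but the last, insert $r_{a_{j+1}}$ directly after $r_{a_j}$ in the list of $a_j$.

\smallskip
Every list has length at most $d$. The item $r_h$ of an AND gate $h$ is on three lists, and every other item is on at most two.

\begin{claim}\label{clm:workers}
Let $g$ be an input, and suppose that none of its workers has finished. Then the moves made by these workers take $c_1,\dots,c_t$ in this order for some $t\ge0$, each by its owner. If $t<k\ell$, then the owner of $c_{t+1}$ can take it. The agent $g$ can finish only if $t=k\ell$, and no other condition is needed.
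\end{claim}
\begin{proof}
Suppose that exactly these $t$ moves have been made. A worker who holds $c_j$ has passed $c_{j+1}$ and no item of larger index. Thus no worker has passed any $c_j$ with $j\ge t+2$. For $t+2\le j\le k\ell$, the item $c_j$ is listed by two workers and so cannot be taken. The items $c_1,\dots,c_t$ cannot be taken again.

If $t<k\ell$, then the owner of $c_{t+1}$ prefers it to her current item. The only other agent who lists it is the owner of $c_t$ (nobody if $t=0$), who has passed it. So the owner of $c_{t+1}$, and nobody else, can take it. Every other improvement for a worker is an item of the form $r_u$, which only $u$ can take. The first two statements follow by induction. Finally, $r_g$ is listed only by $g$ and $g^\ell$, and $g^\ell$ has passed it exactly when $t=k\ell$.
\end{proof}

\begin{claim}\label{clm:upper}
There is a reformist sequence in which everybody finishes and which has $k\ell\cdot\wt(C)+\omega$ extra moves.
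\end{claim}
\begin{proof}
An AND or copy gate can finish as soon as all its predecessors have finished. Let $h$ be an OR gate with predecessors $g,g'$. If $g$ has finished, then $h^1$ can take $p_{gh}$, after which $h^2,h^3,h^1,h$ can finish in this order. If $g'$ has finished, then $h^2$ can take $p_{g'h}$, after which $h^3,h^1,h^2,h$ can finish. Either way uses one extra move.

Let $S$ be an accepted set of size $\wt(C)$, and proceed as follows.
\begin{enumerate}
\item For each $g\in S$, make the $k\ell$ moves of Claim~\ref{clm:workers} and let $g$ finish.
\item In topological order, let all gates that are true under $S$ finish. These include $z$.
\item Let $a_1,a_2,\dots$ finish in this order, followed by the workers if $d$ is even.
\item Let the remaining inputs finish, and then the remaining gates in topological order.
\end{enumerate}
The extra moves are the $k\ell|S|$ moves of workers in Step~1 and one move for each OR gate.
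\end{proof}

\begin{claim}\label{clm:lower}
Every reformist sequence has at least $k\ell\cdot\wt(C)+\omega$ extra moves.
\end{claim}
\begin{proof}
By Claim~\ref{clm:upper} and Theorem~\ref{thm:unique}, everybody finishes. The agent $z$ passes $r_{a_1}$ only by finishing, and $a_j$ passes $r_{a_{j+1}}$ only by finishing. If $d$ is even, then $a_j$ has no move other than finishing. Hence no worker finishes before $z$ does.

A node $g$ passes $p_{gh}$ only by finishing. Indeed, if $g$ has one successor, then $p_{gh}$ is second on her list. If she has two, then both of her middle items are of the form $r_u$ with $u\ne g$, and she can take neither.

For an OR gate $h$, consider the first move made by any of $h^1,h^2,h^3$. The top item of each of them is listed by another of the three, so this move is extra. It must take $p_{gh}$ or $p_{g'h}$, and thus comes after a predecessor of $h$ has finished. It comes before $h$ finishes, because $h^3$ lists $r_h$.

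Let $S$ be the set of inputs that finish before $z$. We have seen that an AND or copy gate finishes after all its predecessors, and an OR gate after at least one. By induction on time, every node that finishes no later than $z$ is true under $S$. Therefore $|S|\ge\wt(C)$. By Claim~\ref{clm:workers}, the workers of each input in $S$ make $k\ell$ extra moves. Each OR gate accounts for one more.
\end{proof}

Claims~\ref{clm:upper} and~\ref{clm:lower} give
\[
\OPT=n+k\ell\cdot\wt(C)+\omega.
\]
Now take $C$ from Theorem~\ref{thm:circuit} with a small $\delta>0$. Let $\ell=\lceil K^{2\delta}\rceil$ and $4\le d\le K^{1-2\delta}$. Asymptotic notation refers to $K\to\infty$ and is uniform in $d$. The circuit part has $O(K^{1+\delta})=o(W)$ agents, and $\omega=o(W)$. Hence $n=(1+o(1))\theta W$, where $\theta=1$ for odd $d$ and $\theta=(d-2)/(d-3)$ for even $d$. In both cases, $k/\theta=(d-3)/2$.

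If $\varphi$ is satisfiable, then $k\ell\cdot\wt(C)\le K^{1-2\delta}\ell K^\delta=o(W)$, and so $\OPT=(1+o(1))n$. If $\varphi$ is unsatisfiable, then
\[
\OPT\ge n+(1-\delta)kW\ge(1-\delta-o(1))\,\frac{d-1}{2}\,n.
\]
Thus an approximation within $(1-2\delta)(d-1)/2$ decides whether $\varphi$ is satisfiable, once $K$ is large.

We may assume $\varepsilon<1/2$. For (c), keep $d$ fixed and take $\delta=\varepsilon/d$. For (a) and (b), take $\delta=\varepsilon/4$ and $d=\lfloor K^{1-2\delta}\rfloor$. Then $n=O(K^{1+2\delta})$ and $m\le nd=O(K^2)$. Consequently,
\[
n^{1-\varepsilon}=O(K^{1-2\delta-8\delta^2})=o(d)
\quad\text{and}\quad
m^{1/2-\varepsilon}=O(K^{1-8\delta})=o(d),
\]
which proves (a) and (b).
\end{proof}

\section{Shortest Reformist Sequence: Approximation}

\subsection{Preprocessing}

We use the simplifications of~\cite[Section~5.1]{Ito22}. Compute $\sigma$ by making legal moves until none is left. From the list of each agent $i$, delete the items worse than $\mu(i)$, which she has already passed. From the instance, delete each item $x$ with $x\succ_i\sigma(i)$ for some $i$, since nobody ever takes it. Then delete the agents with $\sigma(i)=\mu(i)$ and the items that are on no list. By Lemma~\ref{lem:basic}(a), the reformist sequences do not change.

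Now the list of $i$ begins with $\sigma(i)$ and ends with $\mu(i)\ne\sigma(i)$, so $\OPT\ge n$. Since $\mu$ is envy-free, $\mu(i)$ is on no other list.

Call two agents adjacent if their lists intersect. Different components of this graph do not interact, and $\OPT$ is the sum of their optima. None of $n$, $m$, and the list lengths increases when we simplify or pass to a component. It therefore suffices to treat a simplified \emph{connected} instance.

\subsection{The algorithm}

The ratios $n$ and $\sqrt m$ are obtained by letting the agents move in turns. For the ratio $(d-1)/2$, we reorder the resulting sequence so that some moves become unnecessary.

\begin{theorem}\label{thm:alg}
There is a polynomial-time algorithm that, for every $d\ge3$ and every instance with lists of length at most $d$, finds a reformist sequence of length at most
\[
\min\Bigl\{n,\ \sqrt m,\ \frac{d-1}{2}\Bigr\}\cdot\OPT.
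\]
\end{theorem}
\begin{proof}
We first test whether $\OPT=n$. Starting from $\mu$, make legal moves of the form $(i,\sigma(i))$ as long as possible. If this reaches $\sigma$, we output the sequence, which is optimal. If a reformist sequence of length $n$ exists, the test succeeds: by Lemma~\ref{lem:basic}(b), the first move of that sequence that we have not yet made is always legal. From now on, we may assume that $\OPT\ge n+1$.

Start again from $\mu$ and proceed in rounds. In each round, every agent in turn makes her best legal move, if she has one.

\begin{claim}\label{clm:rounds}
This gives a reformist sequence of length at most $\min\{n,\sqrt m\}\cdot\OPT$.
\end{claim}
\begin{proof}
Let $\mu_t$ be the matching after $t$ moves of an optimal sequence, and $\nu_t$ our matching after $t$ rounds. Lemma~\ref{lem:basic}(b) gives $\nu_t\succeq\mu_t$ by induction. Hence we reach $\sigma$ within $\OPT$ rounds, using at most $n\cdot\OPT$ moves. By Lemma~\ref{lem:basic}(c), the length is also at most $m\le(m/n)\OPT$. Finally, $\min\{n,m/n\}\le\sqrt m$.
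\end{proof}

With a reformist sequence we associate a multigraph $H$. Its vertices are the items that are unassigned in $\mu$. A move of agent $i$ from $y$ to $z$ \emph{jumps over} each item $x$ with $z\succ_i x\succ_i y$, and for each such $x$ we add an edge $\{x,z\}$.

\begin{claim}\label{clm:shorten}
If $H$ is disconnected, then a shorter reformist sequence can be found in polynomial time.
\end{claim}
\begin{proof}
Each item of $M_i\setminus\{\mu(i)\}$ is taken by $i$ or is adjacent to an item taken by $i$. Suppose that every agent took all her items from one component of $H$. Then adjacent agents would use the same component, and $H$ would be connected because the instance is. Hence some agent $i$ takes an item $y$, and later an item $z$ in a different component. Let $Q$ be the component of $z$.

First make the moves whose items lie in $Q$, in their original order. We check that each such move $(j,x)$ is legal. It improves $j$, since the order is preserved. Let $j'\ne j$ list $x$. In the original sequence, $j'$ had passed $x$ before this move, and she never held $x$ by Lemma~\ref{lem:basic}(c). So an earlier move of $j'$ jumped over $x$. The item of that move is adjacent to $x$ and thus lies in $Q$. That move has therefore already been made, and $j'$ has passed $x$.

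Next go through the other moves in their original order, and omit those that no longer improve the agent. When a move is considered, the current matching is at least as good for everybody as the matching at which the move was originally made. By Lemma~\ref{lem:basic}(b), the move is legal unless it is omitted. The new sequence ends in $\sigma$, and it omits $(i,y)$.
\end{proof}

Apply Claim~\ref{clm:shorten} repeatedly to the sequence of Claim~\ref{clm:rounds}, recomputing $H$ each time. After at most $m$ applications, $H$ is connected. We output this sequence; let $L$ be its length.

Agent $i$ takes or jumps over each of the $m_i-1$ items above $\mu(i)$ exactly once. Hence $H$ has $\sum_i(m_i-1)-L$ edges. It has at least $L$ vertices by Lemma~\ref{lem:basic}(c). Connectivity gives $n(d-1)-L\ge L-1$, and therefore
\[
L\le\frac{n(d-1)+1}{2}\le\frac{d-1}{2}\,(n+1)\le\frac{d-1}{2}\,\OPT.
\]
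Shortening preserves the bound of Claim~\ref{clm:rounds}, so the theorem follows.
\end{proof}

For $d=3$ the ratio is one, which recovers the exact solvability proved in~\cite[Theorem~4]{Ito22}.

\section{The Number of Agents as a Parameter}

There are at most $m^n$ matchings, so breadth-first search solves the problem in time $m^{n+O(1)}$. We show that the exponent cannot be made independent of $n$ unless $\mathrm{FPT}=\mathrm{W}[1]$.

\begin{theorem}\label{thm:w1}
Given an instance and an integer $L$, deciding whether $\OPT\le L$ is {\rm W[1]}-hard with parameter $n$.
\end{theorem}
\begin{proof}
We start with a gadget. A \emph{ladder} of height $T$ has two agents $u,u'$, nonempty item sets $X_1,\dots,X_T$, item sets $Z_1,\dots,Z_T$, and items $y_1,\dots,y_T$ that no other agent lists. No item occurs twice in this description. Put $X_{T+1}=\emptyset$. Each of the two lists consists of the top item, the blocks $T,T-1,\dots,1$, and the initial item, which counts as block $0$. From best to worst,
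\[
\text{block $t$ of $u$ is }\ X_t,\ y_t,\ Z_t;\qquad
\text{block $t$ of $u'$ is }\ y_t,\ X_{t+1},\ Z_t.
\]
The order within each set is arbitrary.

\begin{claim}\label{clm:ladder}
Suppose that neither $u$ nor $u'$ has finished.
\begin{enumerate}
\item[(i)] Let $x_j\in X_j$ for $j\in[t]$ be items that every other agent listing them has passed. Starting from their initial items, $u$ and $u'$ can both pass all of $Z_1\cup\dots\cup Z_t$ in a total of $2t$ moves.
\item[(ii)] If both have passed an item of $Z_t$, then they have made at least $2t$ moves, and $u$ has taken an item from each of $X_1,\dots,X_t$.
\end{enumerate}
\end{claim}
\begin{proof}
For (i), use the moves $(u,x_1),(u',y_1),\dots,(u,x_t),(u',y_t)$.

For (ii), note that $u'$ can take an item of her block $j$ only if $u$ is in a block numbered at least $j$. Likewise, $u$ can take an item of her block $j$ only if $u'$ is in a block numbered at least $j$, or the item belongs to $X_j$ and $u'$ is in block $j-1$. So if both are in block $j$, the only possible change of block is that $u$ takes an item of $X_{j+1}$. If $u$ is in block $j+1$ and $u'$ is in block $j$, the only possible change is that $u'$ enters block $j+1$. Passing an item of $Z_t$ requires reaching block $t$, and (ii) follows.
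\end{proof}

We reduce from the multicolored clique problem, which is W[1]-hard with parameter $k$~\cite{FHRV09,P03}. Its input is a graph with vertex classes $V_1,\dots,V_k$, and it asks for a clique with one vertex in each class. We may assume that $k\ge2$, that each class is a copy of $[p]$, and that every two classes are joined by an edge. Number the pairs of classes from $1$ to $\tau=\binom k2$. Each edge between two classes is an item. The agents are as follows.
\begin{itemize}
\item An agent $z$, whose list consists of $r_z$, the items $r_u$ for all other agents $u$, and $s_z$.
\item A ladder $E$ of height $\tau$. Its set $X_t$ consists of the edges between the $t$th pair of classes. We set $Z_\tau=\{r_z\}$, and $Z_t=\emptyset$ for $t<\tau$.
\item For each $i\in[k]$, two ladders $A_i$ and $B_i$ of height $p$, in which each $X_t$ is a single new item. The edges incident with the vertex $a\in V_i$ form the set $Z_a$ of $A_i$ and the set $Z_{p+1-a}$ of $B_i$.
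\end{itemize}
Thus $n=4k+3$. Put $L=n+2\tau+2k(p+1)$.

A \emph{selection} consists of one edge for each pair of classes. Let $a_i^+$ and $a_i^-$ be the largest and the smallest vertex of $V_i$ that is an end of a selected edge. Define the \emph{cost} of the selection as
\[
n+2\tau+\sum_{i\in[k]}\bigl(2a_i^++2(p+1-a_i^-)\bigr)=L+2\sum_{i\in[k]}(a_i^+-a_i^-).
\]

\begin{claim}\label{clm:selection}
$\OPT$ is the minimum cost of a selection.
\end{claim}
\begin{proof}
Given a selection, apply Claim~\ref{clm:ladder}(i) to each $A_i$ with $t=a_i^+$ and to each $B_i$ with $t=p+1-a_i^-$. Now every agent outside $E$ who lists a selected edge has passed it. Apply Claim~\ref{clm:ladder}(i) to $E$ with the selected edges. Then $z$ can finish, and after her everybody else. The length of this sequence is the cost of the selection.

Conversely, consider any reformist sequence. By the previous paragraph and Theorem~\ref{thm:unique}, everybody finishes. The only possible move of $z$ is to finish, and nobody finishes before she does. At that time, both agents of $E$ have passed $r_z$. By Claim~\ref{clm:ladder}(ii), they have made at least $2\tau$ extra moves, and the items they have taken include a selection. Each selected edge with an end in $V_i$ had been passed by the agents of $A_i$ and $B_i$ when it was taken. By Claim~\ref{clm:ladder}(ii) again, these ladders have made at least $2a_i^+$ and $2(p+1-a_i^-)$ extra moves, respectively. So the length is at least the cost of this selection.
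\end{proof}

Hence $\OPT\le L$ if and only if some selection has $a_i^+=a_i^-$ for all $i$, that is, if and only if the graph has a multicolored clique.
\end{proof}

\section{Conclusion}

Unless $\mathrm P=\mathrm{NP}$, the best polynomial-time approximation ratio for the shortest reformist sequence problem is exactly $(d-1)/2$ for lists of any fixed length $d\ge3$. For unrestricted lists, the best exponent is $1$ in the number of agents and $1/2$ in the number of items. The exact problem is W[1]-hard when parameterized by the number of agents.

Three questions are not settled here. First, our lower bounds leave room for subpolynomial savings, such as the ratio $n/\log n$. Second, the reduction of Theorem~\ref{thm:w1} gives no constant gap, so there may be an approximation scheme that is fixed-parameter tractable in $n$. Third, the circuits of Theorem~\ref{thm:circuit} have unbounded depth, and our argument does not give polynomial hardness for MMSA on formulas or on circuits of bounded depth.

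\end{document}
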